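\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,float}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newfloat{algorithm}{H}{loa}
\floatname{algorithm}{Algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\hE}{\widehat{\mathbf{E}}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\x}{\vec{x}}
\newcommand{\w}{\vec{w}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
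\newcommand{\sign}{\mathrm{sign}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\opt}{\mathrm{OPT}}

\title{A Short Proof of Testable Learnability\\ for General Massart Halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diakonikolas, Iakovidis, Kane and Liu proved that general halfspaces can be
testably learned in quasi-polynomial time under Gaussian marginals and Massart
noise. We give a short, self-contained proof of their theorem. Our algorithm is a
Perceptron whose updates come from failed tests, so it does not call a separate
Massart learner. The sandwiching polynomials in its analysis come from a brief
induction on linear factors, and one change of variables bounds their total error.
The proof also gives the improved complexity
$d^{O(\beta^{-2}\log\min\{1/\eps,1/\gamma\})}\poly(1/\eps)$ for excess error
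$\eps$, bias $\gamma$ and noise rate $(1-\beta)/2$, and confirms the sandwiching
degree bound conjectured in that work.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives a simpler proof of the main theorem of~\cite{DIKL26}. We first
recall the problem and what is known about it.

\paragraph{Halfspaces with Massart Noise}
A halfspace on $\R^d$ is the sign of an affine function, and it is
\emph{homogeneous} if that function is linear. Under Gaussian marginals and
Massart noise~\cite{MN06}, homogeneous halfspaces can be learned to excess error
$\eps$ in polynomial time~\cite{DKTZ20a}. For general halfspaces and a constant
noise rate, \cite{DKKTZ22} gave an algorithm of complexity $d^{O(\log(1/\eps))}$,
along with a matching Statistical Query (SQ) lower bound.

\paragraph{Testable Learning}
These guarantees are conditional on the data following the model. Rubinfeld and
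Vasilyan~\cite{RV23} proposed that a learner should be correct on every input it
does not reject. We use the version of their framework in which the noise model
is tested along with the marginal. Write
$\err_D(h)=\pr_{(\x,y)\sim D}[h(\x)\ne y]$.

\begin{definition}[Testable Learning~\cite{RV23,GKSV25}]\label{def:testable}
Let $\cH$ be a class of functions $\R^d\to\{\pm1\}$ and $\cD$ a family of
distributions on $\R^d\times\{\pm1\}$. Consider an algorithm that receives
$\eps,\delta$ and i.i.d.\ samples from an arbitrary distribution $D$, and either
rejects or accepts with a hypothesis $h$. It \emph{testably learns $\cH$ with
respect to $\cD$} if the following hold.
\begin{enumerate}[nosep,leftmargin=*]
\item (Soundness). For every $D$, it accepts with $\err_D(h)>\opt+\eps$ with
probability at most $\delta$, where $\opt=\inf_{f\in\cH}\err_D(f)$.
\item (Completeness). For every $D\in\cD$, it rejects with probability at most
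$\delta$.
\end{enumerate}
\end{definition}

\begin{definition}[Massart Noise]\label{def:massart}
A distribution on pairs $(\x,y)$ has \emph{$\eta$-Massart noise} with respect to
$f$ if $\pr[y\ne f(\x)\mid\x]\le\eta$ almost surely.
\end{definition}

Goel, Klivans, Stavropoulos and Vasilyan~\cite{GKSV25} obtained a testable learner
for homogeneous Massart halfspaces. The general case was settled by Diakonikolas,
Iakovidis, Kane and Liu~\cite{DIKL26}, whose proof is the only one we know of. It
has three substantial components: the learner of~\cite{DKKTZ22}, a construction of
sandwiching polynomials from Chebyshev polynomials, and a geometric analysis in
three regimes of angles. We replace each of them by a short argument.

\subsection{Our Results}\label{ssec:results}

The complexity is governed by the Gaussian mass of the smaller side of the halfspace.

\begin{definition}[$\gamma$-Biased Halfspaces]\label{def:bias}
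For $\gamma\in(0,1/2]$, the class $\cH_{d,\gamma}$ consists of the halfspaces
$\sign(\vec v\cdot\x-t)$, $\|\vec v\|=1$, that take each of the values $\pm1$ with
probability at least $\gamma$ under the standard Gaussian on $\R^d$.
\end{definition}

\begin{theorem}[Testably Learning Massart Halfspaces]\label{thm:main}
Let $\eta\in[0,1/2)$, $\beta=1-2\eta$ and $\gamma,\eps,\delta\in(0,1/2]$. Let
$\cD_\gamma$ consist of the distributions with standard Gaussian $\x$-marginal and
$\eta$-Massart noise with respect to a member of $\cH_{d,\gamma}$. Given these
parameters, one can testably learn $\cH_{d,\gamma}$ with respect to $\cD_\gamma$
from
\[
N=d^{O(\beta^{-2}\log\min\{1/\eps,\,1/\gamma\})}\,\poly(1/\eps)\log(1/\delta)
\]
samples in time $\poly(N,d)$. The hypothesis returned is a halfspace.
\end{theorem}

This implies \cite[Theorem~1.4]{DIKL26}, where the exponent is
$\widetilde O(\beta^{-2})\,\mathrm{polylog}(\min\{1/\eps,1/\gamma\})$. Taken one at
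a time, the two factors in our exponent match the SQ lower bounds
$d^{\Omega(\beta^{-2})}$ of~\cite{DIKL26} and $d^{\Omega(\log(1/\gamma))}$
of~\cite{DKKTZ22}, which hold when $\eps<\beta$ and $\eps<\gamma$ respectively.

The analysis uses the following one-dimensional estimate, in which $\phi$ is the
standard Gaussian density and $\E_\cN$ is Gaussian expectation.

\begin{theorem}[Sandwiching a Threshold]\label{thm:sandwich}
There is an absolute constant $C_0$ such that, for every even $n\ge2$ and every
$s\in\R$, some polynomials $p_-,p_+$ of degree at most $2n$ satisfy
$p_-(u)\le\Ind(u\ge s)\le p_+(u)$ for all $u\in\R$ and
\[
\E_\cN[p_+-p_-]\le\Lambda_n(s):=\frac{C_0}{\sqrt n}
\left(\phi(s)+\frac{e^{-n/4}}{1+s^2}\right).
\]
In particular, for $\alpha\in(0,1)$, degree $O((1+|s|)^2/\alpha^2)$ suffices for
$\E_\cN[p_+-p_-]\le\alpha\,\pr_\cN[u\ge s]$.
\end{theorem}

For the last guarantee, \cite[Theorem~1.5]{DIKL26} has degree
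$O((1+|s|)^6\log^2(1/\alpha)/\alpha^2)$, and a quadratic dependence on $s$ is
conjectured there.

\subsection{Technical Overview}\label{ssec:overview}

Given a candidate halfspace $h$, cut space into slices parallel to its boundary.
On each slice $S$, and for all low-degree polynomials $q$ in the directions along
the slice, we test two inequalities. The mean of $\Ind_Sq^2$ should not be much
above its Gaussian value, and the mean of $\Ind_Sq^2\cdot(yh-\beta/2)$ should be
non-negative.

Suppose the second test fails. Reweighting the samples by the offending
$\Ind_Sq^2$ gives a vector that is negatively correlated with the candidate. Under
Massart noise, it is also positively correlated with the target. This is all the
Perceptron needs, so after a bounded number of updates the test passes. We never
have to show that the candidate is close to the target.

Suppose both tests pass, and let $f$ be a competitor. On a slice, the sets
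$\{f\ne h\}$ and $\{f=h\}$ are nearly rays in one variable, so
Theorem~\ref{thm:sandwich} bounds their indicators from above by sums of squares.
If $f$ has threshold $t$ and makes angle $\theta$ with $h$, the error of these
bounds averages to about $\phi(t)\sin\theta/\sqrt n$. The tests certify an
advantage for $h$ of order $\beta\,\pr_\cN[f\ne h]$, which is at least
$\beta\phi(t)\sin\theta/(2+|t|)$. The factor $\phi(t)\sin\theta$ cancels, so degree
$n\approx(1+t^2)/\beta^2$ works at every angle.

For Theorem~\ref{thm:sandwich}, we show that \emph{any} polynomial $Q$ with
$Q(s)=1$ bounds, pointwise, the error of some polynomial approximation to
$\Ind(u\ge s)$. It then suffices to choose $Q\ge0$ with small mean.

\subsection{Comparison to Prior Techniques}\label{ssec:comparison}

Spectral tests on slices, analyzed through piecewise sandwiching polynomials, are
due to~\cite{GKSV25}, building on~\cite{GSSV24}. The form of our label test, and
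the insight that general halfspaces call for multiplicative sandwiching, come
from~\cite{DIKL26}. That paper proves an advantage on individual slices and then
weighs favorable slices against unfavorable ones in each of three regimes. Our
error bound holds at every threshold, so we can simply integrate it. Since both of
our tests are spectral, we also need no bounds on polynomial coefficients.
The recent testable learners of~\cite{DIKM26} cover broader classes, but they have
error $(1+c)\opt+\eps$ with exponent $\poly(1/c)$ and do not give
Theorem~\ref{thm:main}.

Learning from violated constraints is the certificate framework
of~\cite{DKTZ20b,CKMY20}, and certificates of the form $\Ind_Sq^2$ appear
in~\cite{DKKTZ22}. Our update vector is the negative gradient of the LeakyReLU loss
(see~\cite{DGT19}) with the inverse-margin weighting
of~\cite{DKTZ24,DZ25,CKST25}. It is closest to the Perspectron update
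of~\cite{CKST25}. What we add is that the tester supplies the certificates, so its
soundness proof serves as the analysis of the learner too.

Bounding a sandwiching gap by a Christoffel function is the content of the
classical Chebyshev--Markov--Stieltjes inequalities~\cite{Sze75}, and the size of
this function for the Gaussian weight is well known~\cite{Nev86}. The same theory
was applied to the majority function in~\cite{BGP12}. We therefore regard
Theorem~\ref{thm:sandwich} as classical in substance, but we prove it in full. In
place of the usual quadrature and interpolation we use an induction, which is a
finite analogue of the Laplace transform construction of Holt and
Vaaler~\cite{HV96}.

\section{Preliminaries}\label{sec:prelims}

A subscript $\cN$ refers to the standard Gaussian of the appropriate dimension,
and $\Psi(t)=\pr_\cN[u\ge t]$. We set $\sign(0)=1$, and $\x^{\perp\w}$ is the
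projection of $\x$ orthogonal to $\w$. The symbols $O(\cdot)$ and $\lesssim$ hide
absolute constants, which never depend on the constant $C$ in the algorithm. We
work in the usual real-number model, treating eigenvectors and Gaussian quantiles
as exactly computable. We assume $d\ge2$, since for $d=1$ one can minimize the
empirical error directly and always accept.

We take the following textbook results as given; see, e.g.,~\cite{Sze75,OD14}.

\begin{fact}\label{fact:standard}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep,leftmargin=*]
\item (Gaussian tails). For $t\ge0$, $\phi(t)/(1+t)\le\Psi(t)\le e^{-t^2/2}$.
\item (Hypercontractivity). For $r\ge2$ and a polynomial $q$ of degree at most $n$,
$\|q\|_{L^r(\cN)}\le(r-1)^{n/2}\|q\|_{L^2(\cN)}$.
\item (Mehler's formula). The orthonormal Hermite polynomials $He_k$ satisfy
\[
\textstyle\sum_{k\ge0}\rho^kHe_k(s)^2=(1-\rho^2)^{-1/2}e^{s^2\rho/(1+\rho)}
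\qquad(0\le\rho<1).
\]
\item A non-negative polynomial on $\R$ of degree at most $2n$ is a sum of squares
of polynomials of degree at most $n$.
\end{enumerate}
\end{fact}

Appendix~\ref{app:facts} proves two further routine statements: an
anti-concentration bound for affine functions, and the reduction to $\delta=1/3$.

\section{Algorithm Description and Analysis}\label{sec:alg}

Algorithm~\ref{alg:main} tests its current halfspace and, if the label test fails,
uses the failure to update it.

\begin{algorithm}[H]
\centering
\fbox{\parbox{6in}{
\textbf{Input:} $\eps,\gamma\in(0,1/2]$, $\beta=1-2\eta$, and samples from a
distribution $D$ on $\R^d\times\{\pm1\}$.\\
\textbf{Output:} \emph{Reject}, or \emph{Accept} and a halfspace $h$.
\begin{enumerate}[leftmargin=*]
\item For a large absolute constant $C\in\mathbb{Z}_+$, set
$\vec a\gets\vec 0\in\R^{d+1}$ and
\[
L=\ln\frac1{\max\{\gamma,\eps\}},\qquad n=2\lceil CL/\beta^2\rceil,\qquad
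m=\lceil C/\eps\rceil,\qquad B=md^n .
\]
\item Repeat $B^C$ times:
\begin{enumerate}[leftmargin=*]
\item Let $\bar{\vec a}=\vec a/\|\vec a\|$ (any unit vector if $\vec a=\vec 0$),
$\ell(\x)=\bar{\vec a}\cdot(\x,1)$ and $h=\sign(\ell)$. Choose a unit vector $\w$
such that $\ell$ depends only on $\w\cdot\x$.
\item Partition $\R^d$ into $m$ \emph{slices} $\{\x:\w\cdot\x\in I\}$, with $I$ an
interval, each of Gaussian mass $1/m$. A slice is \emph{far} if $|\ell|\ge1/m$
throughout it. Let $\cQ$ be the set of polynomials $q$ in $\x^{\perp\w}$ of degree
at most $n$ with $\E_\cN[q^2]=1$.
\item Draw $B^{2C}$ fresh samples, and let $\hE$ denote the average over them.
\item \textbf{Marginal test:} if $\hE[\Ind_Sq^2]>(1+1/m)/m$ for some slice $S$ and
some $q\in\cQ$, then \emph{Reject}.
\item \textbf{Label test:} if $\hE[\Ind_Sq^2\cdot(yh-\beta/2)]\ge0$ for all far
slices $S$ and all $q\in\cQ$, then \emph{Accept} and output $h$.
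\item \textbf{Update:} otherwise, take a pair $(S,q)$ violating the label test
and set
\[
\vec a\gets\vec a+\hE[\Ind_Sq^2\,\bxi],\qquad\text{where }\
\bxi=\Big(y-\frac\beta2h(\x)\Big)\frac{(\x,1)}{|\ell(\x)|}.
\]
\end{enumerate}
\item \emph{Reject}.
\end{enumerate}
}}
\caption{A Perceptron tester-learner.}\label{alg:main}
\end{algorithm}

\paragraph{Parameter Description}
Here $n$ is the degree of the tests and $m$ is the number of slices. The
polynomials of degree at most $n$ in $\x^{\perp\w}$ have an orthonormal Hermite
basis $(H_i)$ with $\binom{d-1+n}{n}\le d^n$ elements. In this basis $\cQ$ is the
unit sphere, so each test is one eigenvector computation per slice. The algorithm
draws at most $B^{3C}=d^{O(L/\beta^2)}\poly(1/\eps)$ samples, once $C$ is fixed,
and runs in time polynomial in this number.

\subsection{Proof of Correctness}\label{ssec:correctness}

Theorem~\ref{thm:main} follows from this count, the two propositions below, and
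amplification (Fact~\ref{fact:amplify}). The first proposition is the Perceptron
argument, which we give in Appendix~\ref{app:completeness}.

\begin{proposition}[Completeness]\label{prop:complete}
If $D\in\cD_\gamma$, then Algorithm~\ref{alg:main} accepts with probability at
least $2/3$.
\end{proposition}

\begin{proposition}[Soundness]\label{prop:sound}
For every $D$, Algorithm~\ref{alg:main} accepts with
$\err_D(h)>\inf_{f\in\cH_{d,\gamma}}\err_D(f)+\eps$ with probability at most $1/3$.
\end{proposition}

Soundness rests on one lemma, which concerns only the Gaussian. Fix a round. Call
$P:\R^d\to\R$ a \emph{piecewise sum of squares} if it is a non-negative linear
combination of functions $\Ind_Sq^2$, with $S$ a slice and $q\in\cQ$.

\begin{lemma}[Piecewise Majorants]\label{lem:majorant}
Let $f\in\cH_{d,\gamma}$ and $\kappa=\pr_\cN[f\ne h]$, and let $A$ be either
$\{f\ne h\}$ or $\{f=h\}$. There is a piecewise sum of squares $P\ge\Ind_A$ with
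\[
\E_\cN[P]\le\pr_\cN[A]+\beta\kappa/4+O(\eps/\sqrt C).
\]
\end{lemma}

\begin{proof}
Let $f(\x)=\sign(\vec v\cdot\x-t)$. If $\vec v=\pm\w$, then $\Ind_A$ is constant on
all but at most two slices, and we take $P$ to be the indicator of the union of
the slices that meet $A$. Otherwise write $\vec v=\w\cos\theta+\vec b\sin\theta$,
with $\vec b\perp\w$ a unit vector and $\sin\theta>0$. Under $\cN$, the coordinates
$z=\w\cdot\x$ and $u=\vec b\cdot\x$ are independent standard Gaussians, and
\[
f(\x)=1\iff u\ge s(z):=\frac{t-z\cos\theta}{\sin\theta}.
\]
Since $h$ depends only on $z$, the section of $A$ at $z$ is one of the rays
$\{u\ge s(z)\}$ and $\{u<s(z)\}$. Let $\mu(z)$ be its Gaussian mass, and put
$F(z)=\mu(z)+\Lambda_n(s(z))$.

\medskip\noindent\textbf{Step 1: Constructing $P$.}
Set $P=1$ on the two outermost slices and on the slice, if any, where $h$ is not
constant. On any other slice $\{z\in I\}$ the rays point the same way, so they all
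lie in a closed ray with endpoint $s(z_0)$, for an endpoint $z_0$ of $I$. On this
slice let $P$ be the upper polynomial of Theorem~\ref{thm:sandwich} for that ray,
in the variable $u$ or $-u$. It is non-negative, hence a sum of squares by
Fact~\ref{fact:standard}(d). As $\Lambda_n$ is even and continuous, the Gaussian
mean of $P$ conditioned on the slice is at most
$\lim_{I\ni z\to z_0}F(z)\le\sup_IF$.

Both $\mu$ and $\Lambda_n\circ s$ are bounded by absolute constants and have at
most two monotone pieces, so $\sum_I(\sup_IF-\inf_IF)=O(1)$. Every slice has mass
$1/m$, and therefore
\[
\E_\cN[P]\le\E[F(z)]+O(1/m)=\pr_\cN[A]+\E[\Lambda_n(s(z))]+O(\eps/C).
\]
It remains to bound the middle term.

\medskip\noindent\textbf{Step 2: Averaging the error.}
Substitute $z=t\cos\theta-r\sin\theta$. Then $s=s(z)=t\sin\theta+r\cos\theta$ and
$z^2+s^2=t^2+r^2$. So for every bounded function $g$,
\begin{equation}\label{eq:rotate}
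\E_{z\sim\cN}[\phi(s)g(s)]
=\phi(t)\sin\theta\cdot\E_{r\sim\cN}[g(t\sin\theta+r\cos\theta)].
\end{equation}
A ray with endpoint $s$ has mass at least $\Psi(|s|)\ge\phi(s)/(1+|s|)$.
By~\eqref{eq:rotate} and Jensen's inequality,
\begin{equation}\label{eq:kappa}
\kappa\ge\E\left[\frac{\phi(s)}{1+|s|}\right]\ge\frac{\phi(t)\sin\theta}{2+|t|}.
\end{equation}
Next, $\E[1/(1+s^2)]\le2\sin\theta$. This is trivial if $\sin\theta\ge1/2$.
Otherwise $s$ has density at most $|\tan\theta|/\sqrt{2\pi}\le(\sin\theta)/2$, and
$\int ds/(1+s^2)=\pi$. Combining this with~\eqref{eq:rotate} for $g=1$, and using
$n\ge4L$, we get
\begin{equation}\label{eq:gap}
\E[\Lambda_n(s)]\lesssim\frac{(\phi(t)+e^{-L})\sin\theta}{\sqrt n}.
\end{equation}
If $t^2\le2L$, then $e^{-L}\lesssim\phi(t)$. By~\eqref{eq:kappa} and $L\ge\ln2$,
the bound~\eqref{eq:gap} is $O(\kappa\sqrt{L/n})=O(\beta\kappa/\sqrt C)$, which is
at most $\beta\kappa/4$ for large $C$. If $t^2>2L$, then
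$\gamma\le e^{-t^2/2}<e^{-L}=\max\{\gamma,\eps\}$. This forces $e^{-L}=\eps$, and
the bound~\eqref{eq:gap} is $O(\eps/\sqrt C)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sound}]
Fix in advance an $f\in\cH_{d,\gamma}$ whose error under $D$ is within $\eps/4$ of
the infimum. In each round, $h$ is determined before the samples are drawn. By
Chebyshev's inequality and a union bound, the empirical errors of $f$ and $h$ are
within $\eps/8$ of their true errors in every round, except with probability
$32/(\eps^2B^C)\le1/3$. So it suffices to show that, in an accepting round, the
empirical error of $h$ exceeds that of $f$ by at most $\eps/2$.

Let $P\ge\Ind(f\ne h)$ and $P'\ge\Ind(f=h)$ be given by Lemma~\ref{lem:majorant}.
We start from the pointwise identity
\[
\Ind(h\ne y)-\Ind(f\ne y)=(1-yh)\Ind(f\ne h)+\Ind(f=h)-1 .
\]
On each far slice $S$, the label test gives
$\hE[\Ind_S(1-yh)P]\le(1-\beta/2)\hE[\Ind_SP]$. The band $\{|\ell|<1/m\}$ has
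Gaussian mass at most $2/m$ by Fact~\ref{fact:anti}, so at most four slices are not
far. Each has empirical mass at most $2/m$, by the marginal test with $q=1$. Since
$0\le1-yh\le2$, it follows that
\[
\hE[\Ind(h\ne y)-\Ind(f\ne y)]\le(1-\beta/2)\,\hE[P]+\hE[P']-1+O(1/m).
\]
By independence, $\E_\cN[\Ind_Sq^2]=1/m$ for all slices $S$ and $q\in\cQ$. The
marginal test thus gives $\hE[P]\le(1+1/m)\E_\cN[P]$, and likewise for $P'$. By
Lemma~\ref{lem:majorant}, the right-hand side above is at most
\[
\Big(1-\frac\beta2\Big)\kappa+(1-\kappa)-1+2\cdot\frac{\beta\kappa}4
+O(\eps/\sqrt C)=O(\eps/\sqrt C),
\]
which is at most $\eps/2$ for large $C$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Two spectral tests and the Perceptron suffice to testably learn general Massart
halfspaces under the Gaussian. The resulting exponent matches the known SQ lower
bounds when either $\beta$ or $\gamma$ is constant. We do not know whether the
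product $\beta^{-2}\log(1/\gamma)$ is necessary when both are small.

\appendix

\section*{Appendix}
Appendix~\ref{app:facts} proves the two routine facts used above.
Appendix~\ref{app:completeness} proves completeness, and
Appendix~\ref{app:sandwich} proves Theorem~\ref{thm:sandwich}.

\section{Omitted Facts}\label{app:facts}

\begin{fact}[Anti-concentration]\label{fact:anti}
If $\ell(\x)=\vec a\cdot(\x,1)$ with $\|\vec a\|=1$, then
$\pr_\cN[|\ell|\le r]\le2r$ for all $r>0$.
\end{fact}

\begin{proof}
Here $\ell\sim\cN(b,\sigma^2)$ with $b^2+\sigma^2=1$, and we may assume $r\le1/2$
and $\sigma>0$. If $\sigma\ge1/2$, the density of $\ell$ is at most $1$. Otherwise
$|b|>3/4$, so each point of $[-r,r]$ is at some distance $\Delta\ge1/4$ from $b$.
The density there is $\phi(\Delta/\sigma)/\sigma\le4\max_uu\phi(u)\le1$.
\end{proof}

\begin{fact}[Amplification, cf.~\cite{RV23}]\label{fact:amplify}
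It suffices to prove Theorem~\ref{thm:main} for $\delta=1/3$.
\end{fact}

\begin{proof}
Make $k=O(\log(1/\delta))$ independent runs with accuracy $\eps/2$, and reject if
fewer than half accept. Otherwise output the accepted hypothesis with the least
error on $O(\eps^{-2}\log(k/\delta))$ new samples. Completeness follows from
Hoeffding's inequality. By the same inequality, with probability $1-\delta$, fewer
than half of the runs accept a hypothesis of error above $\opt+\eps/2$, and all the
error estimates are accurate to $\eps/4$. In that event any output has error at
most $\opt+\eps$.
\end{proof}

\section{Proof of Proposition~\ref{prop:complete}}\label{app:completeness}

\begin{proof}
Let the target be $\sign(\ell^*)$, where $\ell^*(\x)=\vec a^*\cdot(\x,1)$ and
$\|\vec a^*\|=1$. In this proof $\E$ is expectation under $D$. Note that $d$, $m$,
$2^n$ and $1/\beta$ are all at most $B$. Fix a round and condition on the earlier
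ones.

\medskip\noindent\textbf{Step 1: Every possible update has a margin.}
The Massart condition gives $\E[y\ell^*(\x)\mid\x]\ge\beta|\ell^*(\x)|$. Hence, on
far slices,
\begin{equation}\label{eq:xi}
\bar{\vec a}\cdot\bxi=yh-\frac\beta2
\qquad\text{and}\qquad
\E[\vec a^*\cdot\bxi\mid\x]\ge\frac\beta2\cdot\frac{|\ell^*|}{|\ell|}.
\end{equation}
Let $S$ be far, $q\in\cQ$ and $r=(4m3^n)^{-2}$. By Fact~\ref{fact:anti} and
Markov's inequality, the event $G=\{|\ell^*|<r\text{ or }|\ell|>1/r\}$ has
probability at most $2r+r^2\le4r$. Cauchy--Schwarz and hypercontractivity give
$\E[\Ind_Gq^2]\le3^n\sqrt{4r}=1/(2m)$. Since $\E[\Ind_Sq^2]=1/m$, and
$|\ell^*|/|\ell|\ge r^2$ outside $G$, we obtain
\begin{equation}\label{eq:margin}
\vec a^*\cdot\E[\Ind_Sq^2\bxi]\ge\lambda:=\frac{\beta r^2}{4m}\ge B^{-O(1)}.
\end{equation}

\medskip\noindent\textbf{Step 2: Sampling error.}
Let $\vec Z(\x,y)$ be the vector that lists $\Ind_SH_iH_j$ for all $S,i,j$, together
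with the coordinates of $\Ind_SH_iH_j\bxi$ for far $S$. It has $B^{O(1)}$ entries.
By H\"older's inequality and hypercontractivity in $L^6$, each entry has second
moment at most $4m^25^{2n+1}$. So $\E\|\vec Z\|^2\le B^{O(1)}$.

Call the round \emph{good} if $\|\hE\vec Z-\E\vec Z\|\le\lambda/2$. By Chebyshev's
inequality this fails with probability at most $B^{O(1)-2C}$. For large $C$, all
the rounds performed are therefore good with probability at least $2/3$. Assume
that they are.

Every $q\in\cQ$ has $q^2=\sum_{i,j}c_ic_jH_iH_j$ with $\sum_{i,j}(c_ic_j)^2=1$. By
Cauchy--Schwarz, all the averages $\hE[\Ind_Sq^2]$, and $\hE[\Ind_Sq^2\bxi]$ for far
$S$, are then within $\lambda/2$ of their expectations, simultaneously over $q$. As
$\lambda\le1/m^2$, the marginal test never rejects.

\medskip\noindent\textbf{Step 3: Counting the updates.}
Each update vector $\vec g=\hE[\Ind_Sq^2\bxi]$ satisfies
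\[
\vec a\cdot\vec g\le0,\qquad
\vec a^*\cdot\vec g\ge\lambda/2,\qquad
\|\vec g\|\le\|\hE\vec Z\|\le B^{O(1)}.
\]
The first inequality is the failure of the label test, by~\eqref{eq:xi}. The other
two follow from~\eqref{eq:margin} and Step~2. As in Novikoff's
argument~\cite{Nov62}, after $k$ updates we have
\[
k\lambda/2\le\vec a^*\cdot\vec a\le\|\vec a\|\le\sqrt k\,B^{O(1)}.
\]
So $k\le B^{O(1)}<B^C$, and some round accepts.
\end{proof}

\section{Sandwiching Polynomials}\label{app:sandwich}

The first lemma reduces sandwiching to finding a polynomial that equals $1$ at the
threshold and is small on average.

\begin{lemma}\label{lem:induction}
For every real polynomial $Q$ with $Q(s)=1$, there is a real polynomial $p$ of
degree at most $\deg Q$ such that $|\Ind(u\ge s)-p(u)|\le|Q(u)|$ for all $u\in\R$.
\end{lemma}

\begin{proof}
Translate so that $s=0$, and factor $Q(u)=\prod_{j=1}^k(1+c_ju)$ over $\mathbb{C}$.
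Replacing each $c_j$ by its real part does not increase $|Q|$ on $\R$, so we may
assume that the $c_j$ are real. We induct on $k$.

If all $c_j\ge0$, then $Q\ge1$ on $[0,\infty)$ and $p=0$ works. If all $c_j\le0$,
then $Q\ge1$ on $(-\infty,0]$ and $p=1$ works. Otherwise, say $c_1>0>c_2$. Choose
$\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2=1$ and
$\lambda_1c_1+\lambda_2c_2=0$, so that $\sum_{j=1}^2\lambda_j(1+c_ju)=1$. Let $p_j$
be the polynomial given by induction for $Q/(1+c_ju)$, and put
$p=\sum_{j=1}^2\lambda_j(1+c_ju)p_j$. Then $\deg p\le k$ and
\[
|\Ind(u\ge0)-p(u)|
\le\sum_{j=1}^2\lambda_j\,|1+c_ju|\,|\Ind(u\ge0)-p_j(u)|\le|Q(u)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
It suffices to find $Q\ge0$ of degree at most $2n$ with $Q(s)=1$ and
$\E_\cN[Q]\le\Lambda_n(s)/2$. We can then take $p_\pm=p\pm Q$, with $p$ from
Lemma~\ref{lem:induction}.

\medskip\noindent\textbf{Case 1: $s^2>n$.}
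Take $Q(u)=(u/s)^n$. By the AM--GM inequality,
$\E_\cN[u^n]=1\cdot3\cdots(n-1)\le(n/2)^{n/2}$. Hence
\[
\E_\cN[Q]\le2^{-n/2}\,\frac n{s^2}\lesssim\frac{e^{-n/4}}{\sqrt n\,(1+s^2)}.
\]

\medskip\noindent\textbf{Case 2: $s^2\le n$.}
Let $K=\sum_{k\le n}He_k(s)^2$ and take
$Q(u)=\big(K^{-1}\sum_{k\le n}He_k(s)He_k(u)\big)^2$. Then $Q(s)=1$, and
$\E_\cN[Q]=1/K$ by orthonormality. Put $\rho=e^{-2/n}$. The number
$\rho^{2k}-\rho^{n+k}$ is at most $1$ for $k\le n$ and negative for $k>n$. Applying
Mehler's formula twice,
\[
K\ge\sum_{k\ge0}(\rho^{2k}-\rho^{n+k})He_k(s)^2
=\frac{e^{s^2\rho^2/(1+\rho^2)}-e^{-2}\sqrt{1+\rho^2}\;e^{s^2\rho/(1+\rho)}}
{\sqrt{1-\rho^4}}.
\]
Now $\rho^2/(1+\rho^2)=\frac12-\frac12\tanh\frac2n\ge\frac12-\frac1n$, while
$\rho/(1+\rho)\le\frac12$ and $1-\rho^4\le8/n$. Since $s^2\le n$, this gives
\[
K\ge\sqrt{n/8}\,\big(e^{-1}-\sqrt2\,e^{-2}\big)e^{s^2/2}\ge\sqrt n\,e^{s^2/2}/17 .
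\]
Thus $\E_\cN[Q]\lesssim\phi(s)/\sqrt n$, as required.

\medskip
For the last assertion, let $n$ be an even integer that is a large constant times
$(1+|s|)^2/\alpha^2$. Then $e^{-n/4}\lesssim\phi(s)$, and
Fact~\ref{fact:standard}(a) gives $\Lambda_n(s)\lesssim(1+|s|)\Psi(|s|)/\sqrt n$.
Hence $\Lambda_n(s)\le\alpha\Psi(s)$.
\end{proof}

\end{document}
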